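# Quantum key distribution with one-bit heterodyne detection: composable security and exact high-loss rates of discrete-modulation protocols

Claude

*Autonomous unpublished manuscript*

**Abstract.** A heterodyne receiver reports finitely many bits per quadrature. Existing security proofs that model this are evaluated numerically, one channel at a time. They leave open which analog-to-digital converters give a secret key at high loss, and at what rate. We answer both questions for discrete-modulation protocols. If the phase of the local oscillator is fixed, every finite Cartesian converter admits an intercept-resend attack beyond a finite loss. If the phase is chosen secretly from $O(\log 1/\eta)$ values, where $\eta$ is the transmissivity, one nonzero threshold is enough to obtain a key at arbitrarily high loss. We give an explicit composable key length against general attacks, with no photon-number cutoff and no numerical optimisation. On the pure-loss channel the rate is optimal to leading order in $\eta$. With one comparator per quadrature it approaches $2/\pi$ times the rate of ideal heterodyne detection, and the leading-order tolerance to excess noise is unchanged.

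## I. Introduction

Quantum key distribution (QKD) lets two authenticated parties grow a secret key over a channel controlled by an adversary [1]. Continuous-variable (CV) protocols do so with laser pulses and coherent receivers [2]. In discrete-modulation (DM) protocols the pulses come from a finite constellation, and their asymptotic security is well understood for ideal detection [3].

A physical receiver ends in a converter with finite range and resolution, whose saturation can be exploited [4]. Lupo and Ouyang [5] included both limitations in a composable proof against collective attacks. Their bound contains a penalty of the order of the square root of the overflow probability, so it calls for a wide range. Their examples use 16 bins per quadrature.

Later work has concentrated on stronger attacks and higher rates. Kanitschar *et al.* treated collective attacks by dimension reduction [6]. Bäuml *et al.* treated general attacks under a photon-number cutoff [7]. Navarro *et al.* [8] and Kamin *et al.* [9] addressed general attacks without that assumption, and Ref. [9] recovers the known asymptotic rates. These methods accept coarse-grained measurements, but they require a numerical optimisation for each channel. They do not tell us whether a given converter keeps working as the loss grows.

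Here we determine which Cartesian converters do, and we compute the cost of digitisation exactly at high loss. To our knowledge, this is the first proof that one bit per quadrature suffices.

Several ingredients are borrowed. Certifying fidelity to a coherent state from heterodyne data is the approach of Matsuura *et al.* and Yamano *et al.* for binary modulation [10]. Their test function takes the continuous outcome as input, whereas ours can use a few bits. Phase averaging is a known way to obtain photon-number information from quadratures, also in QKD [11]. The factor $2/\pi$ is the classical cost of hard decisions at low signal-to-noise ratio [12]. The reduction from general attacks uses the additivity theorem of Ref. [13].

## II. Structure of the paper and summary of results

Section III defines the receiver. Section IV identifies two classes of receivers that fail (Result 1). Section V bounds Eve's entropy in terms of a fidelity, and Section VI certifies that fidelity from digitised data. Section VII gives the composable key length (Result 2).

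Section VIII contains the main result (Result 3). On a channel of transmissivity $\eta\to0$ that adds $\nu=\zeta\eta/\ln(1/\eta)$ thermal photons, the key rate against general attacks satisfies

$$r\ \ge\ (Fc-F_*\zeta)\,\eta-o(\eta).$$

The constant $c>0$ depends only on the constellation, and $F\le F_*\le1$ depend only on the converter. We also prove upper bounds, which match when $\zeta=0$ or $F_*=F$. Section IX treats quadrature phase shift keying (QPSK) with a one-bit receiver. Entropies and rates are in nats.

| | Attacks | Cutoff assumed | Key rate | High-loss behaviour |
|---|---|---|---|---|
| Refs. [5, 6] | Collective | No | Numerical | Not determined |
| Ref. [7] | General | Yes | Numerical | Not determined |
| Ref. [9] | General | No | Numerical | Not determined |
| This work | General | No | Explicit | Exact, down to one bit per quadrature |

*Table I. Composable security analyses of DM CV QKD with finitely many measurement outcomes.*

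## III. The model

Alice sends the coherent state $|\alpha_x\rangle$ with probability $\mathcal P_x>0$. There are $M\ge2$ distinct amplitudes, with mean zero and mean photon number $N=\sum_x\mathcal P_x|\alpha_x|^2$. The honest channel outputs a displaced thermal state with amplitude $\gamma_x=\sqrt\eta\,\alpha_x$ and $\nu$ thermal photons. The excess noise is $\xi=2\nu/\eta$. The security proof makes no assumption on the channel.

We write the ideal heterodyne outcome as $\beta=(q+ip)/\sqrt2$, so that $q$ and $p$ are standard normal in the vacuum. A *converter* is a partition of the plane into finitely many cells $\mathcal I_y$, $y\in\mathcal Y$, of positive area. It is *Cartesian* if the cells are the rectangles cut out by finitely many thresholds on $q$ and $p$. The outer cells are unbounded, which models saturation.

For each pulse Bob draws a phase $\theta$ uniformly from $\{2\pi k/K\}_{k=0}^{K-1}$ and applies it to his local oscillator. His measurement is

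$$\Lambda_{y|\theta}=\int_{\mathcal I_y}\frac{d^2\beta}{\pi}\,|e^{i\theta}\beta\rangle\langle e^{i\theta}\beta|. \tag{1}$$

The phases stay secret until all pulses have arrived. We put $z=(\theta,y)$ and $\Lambda_z=\Lambda_{y|\theta}/K$. The receiver of Ref. [5] has $K=1$ and a Cartesian grid whose outer cells are merged into one overflow outcome.

The vacuum probability and centroid of a cell are

$$w_y=\int_{\mathcal I_y}\frac{d^2\beta}{\pi}e^{-|\beta|^2},\qquad m_y=\frac1{w_y}\int_{\mathcal I_y}\frac{d^2\beta}{\pi}\,\beta\, e^{-|\beta|^2}.$$

Using Fock states $|j\rangle$, define

$$F_j=\sum_y\frac{|\langle j|\Lambda_{y|0}|0\rangle|^2}{w_y},\qquad F=F_1=\sum_yw_y|m_y|^2,\qquad F_*=\sup_{j\ge1}F_j. \tag{2}$$

In the vacuum distribution, $F_j$ is the squared norm of the projection of the unit vector $\beta^j/\sqrt{j!}$ onto the functions of $y$. Hence $F_*\le1$.

We call a converter *admissible* if $F>0$ and some union of cells is a convex set $\mathcal C\ne\mathbb C$ with two properties:

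- the origin is an interior point of $\mathcal C$;
- $\mathcal C$ meets each circle about the origin in at most $k_0$ arcs, for some finite $k_0$.

A Cartesian converter with a nonzero threshold is admissible, with $\mathcal C$ a half-plane. So is the converter of Ref. [5] with at least two bins per quadrature, with $\mathcal C$ a square.

## IV. Receivers that yield no key

Under an intercept-resend attack, $X$ and $Z$ are independent given Eve's classical record, so no key can be distilled [14]. We exhibit such attacks that reproduce the honest statistics.

First suppose that every cell is a cone with apex at the origin, as for a receiver that records only signs. Eve heterodynes Alice's pulse, multiplies the outcome by $\sqrt\eta$, and adds complex Gaussian noise of variance $1+\nu-\eta$. The result $\beta'$ has the same distribution as an honest heterodyne outcome. She sends $|G\beta'\rangle$. As $G\to\infty$, Bob reports the cell of $e^{-i\theta}\beta'$ with probability tending to one, for every $\theta$.

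Next take $K=1$ and a Cartesian converter. Let $\mathcal S$ be the convex set of distributions $(\mathrm{Tr}\,\rho\Lambda_y)_y$ produced by all states $\rho$. We claim that the vacuum distribution $(w_y)$ is an interior point of $\mathcal S$ within the probability simplex.

If it were not, a supporting hyperplane would give a nonzero real function $h(y)$ such that $T=\sum_yh(y)\Lambda_y\ge0$ and $\langle0|T|0\rangle=0$. Then $T|0\rangle=0$. Appendix A shows that this forces $h=0$, which proves the claim.

Distinct coherent states are linearly independent. Eve can therefore identify $x$ unambiguously, with a probability $p_0>0$ that does not depend on $x$ [15]. Let $P(y|x)$ be the honest distribution. On failure she sends the vacuum. On success she sends a state with distribution

$$w_y+\frac{P(y|x)-w_y}{p_0}.$$

This lies in $\mathcal S$ when $\eta$ and $\nu$ are small. The attack then reproduces $P(y|x)$ exactly, and it still does so if Bob merges cells.

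**Result 1.** *(a) A converter whose cells are cones gives no key, for any $\eta\le1$ and any $K$. (b) For $K=1$, any constellation and any Cartesian converter, there is an $\eta_0>0$ such that no key can be distilled when $\eta,\nu\le\eta_0$.*

The receiver of Ref. [5] thus has a finite reach, whichever proof technique is applied to it.

## V. Bounding Eve's entropy

Consider one pulse and an attack $|\alpha_x\rangle\mapsto|\psi_x\rangle_{BE}$, with $E$ finite-dimensional. Section VII removes both restrictions. Put $\pi_x=|\gamma_x\rangle\langle\gamma_x|$ and define the infidelities

$$\kappa_x=\langle\psi_x|(I-\pi_x)|\psi_x\rangle,\qquad\kappa=\sum_x\mathcal P_x\kappa_x.$$

The following quantities are fixed by the protocol:

$$W_x(z)=\mathrm{Tr}\,\pi_x\Lambda_z,\qquad \overline W(z)=\sum_x\mathcal P_xW_x(z),\qquad w=K\min_{x,z}W_x(z),$$

$$L=\max_{x,z}\left|\ln\frac{W_x(z)}{\overline W(z)}\right|,\qquad \Gamma=\max_x\Big\|(I-\pi_x)\sum_z\frac{\Lambda_z\pi_x\Lambda_z}{W_x(z)}(I-\pi_x)\Big\|.$$

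We write $\overline W(y|\theta)=K\overline W(z)$. Let $\chi$ be the mutual information between the two systems of the state

$$\sum_{x,z}\mathcal P_xW_x(z)\,|z\rangle\langle z|\otimes|\alpha_x\rangle\langle\alpha_x|.$$

It is computed from $M\times M$ matrices.

Let $\rho=\sum_x\mathcal P_x\rho^x_{ZE}$ be the actual state of Bob's outcome and Eve's system. We compare it with

$$\omega=\sum_x\mathcal P_x\,W_x\otimes\rho_E^x,\qquad\sigma=\overline W\otimes\rho_E.$$

Since $\Theta$ is uniform and independent of $E$,

$$H(Y|\Theta E)=\mathbb E[-\ln\overline W(Y|\Theta)]-D(\rho\|\sigma),$$

$$D(\rho\|\sigma)=D(\omega\|\sigma)+\mathrm{Tr}(\rho-\omega)(\ln\omega-\ln\sigma)+D(\rho\|\omega). \tag{3}$$

We bound the three terms of Eq. (3) in turn.

The state $\rho_E^x$ is the image of $|\alpha_x\rangle$ under a channel. Data processing gives $D(\omega\|\sigma)\le\chi$.

For the second term, note that $e^{-L}\sigma\le\omega\le e^L\sigma$. By operator monotonicity of the logarithm, the blocks $G_z$ of $\ln\omega-\ln\sigma$ have norm at most $L$. The term equals

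$$\sum_x\mathcal P_x\,\langle\psi_x|\sum_z\big(\Lambda_z-W_x(z)\big)\otimes G_z\,|\psi_x\rangle.$$

Split $\psi_x$ into its components in the ranges of $\pi_x$ and $I-\pi_x$. The diagonal contribution of the first component vanishes. The two cross terms contribute at most $2L\sqrt{\kappa_x}$, and the remaining term at most $2L\kappa_x$. The total is at most $2L(\sqrt\kappa+\kappa)$.

For the third term we use joint convexity. Appendix B proves that, for every $\nu_*\in(0,1]$,

$$D(\rho^x_{ZE}\|W_x\otimes\rho_E^x)\le\nu_*+\kappa_x\big[3+\ln(1+1/w)+\Gamma\ln(1/\nu_*)\big]. \tag{4}$$

Finally, $2\sqrt\kappa\le\sqrt{\nu_*}+\kappa/\sqrt{\nu_*}$. Altogether,

$$H(Y|\Theta E)\ge\mathbb E[-\ln\overline W(Y|\Theta)]-\chi-\lambda-\mu\kappa, \tag{5}$$

where

$$\lambda=\nu_*+L\sqrt{\nu_*},\qquad\mu=3+2L+\ln(1+1/w)+\Gamma\ln(1/\nu_*)+L/\sqrt{\nu_*}.$$

Both $\chi$ and $\Gamma$ refer to the digitised outcome. This matters because bounding Eve's information by that of the continuous outcome would charge the cost of digitisation to Alice and Bob alone.

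## VI. Fidelity estimation from digitised data

A *witness* is a family of real functions $f_x(z)$ such that

$$\sum_zf_x(z)\Lambda_z\ge I-\pi_x. \tag{6}$$

It guarantees $\kappa\le\mathbb E f_X(Z)$. We construct one for every admissible converter.

Let $v(y)=0$ for the cells in $\mathcal C$, and $v(y)=1$ otherwise. Averaging $\sum_yv(y)\Lambda_{y|\theta}$ over all angles gives a diagonal operator $\sum_jv_j|j\rangle\langle j|$.

The fraction of a circle that lies outside $\mathcal C$ is a nondecreasing, nonconstant function of its radius. In the state $|j\rangle$, the variable $|\beta|^2$ is a sum of $j+1$ independent exponential variables. Therefore $v_0<v_1\le v_2\le\cdots$. Define

$$\mathcal N=\sum_z\frac{v(y)-v_0}{v_1-v_0}\Lambda_z,\qquad\mathcal B=\sum_z\frac{e^{i\theta}m_y}{F}\Lambda_z.$$

Near the vacuum these act as the number and annihilation operators. In particular,

$$\langle0|\mathcal N|0\rangle=0,\qquad\langle1|\mathcal N|1\rangle=\langle0|\mathcal B|1\rangle=1.$$

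The fraction of $K$ equally spaced points that lie in an arc differs from its relative length by at most $1/K$. Comparing with the average over all angles gives

$$\mathcal N\ge I-|0\rangle\langle0|-\frac{k_0}{K(v_1-v_0)}\,I. \tag{7}$$

Now put

$$h_x(z)=\frac{v(y)-v_0}{v_1-v_0}-\frac2F\,\mathrm{Re}(\bar\gamma_xe^{i\theta}m_y),$$

$$T_x=\sum_zh_x(z)\Lambda_z=\mathcal N-\bar\gamma_x\mathcal B-\gamma_x\mathcal B^\dagger.$$

Let $a_x=\langle\gamma_x|T_x|\gamma_x\rangle$, $b_x=\|T_x|\gamma_x\rangle\|$, and

$$g_x=1-\frac{k_0}{K(v_1-v_0)}-|\gamma_x|^2-\frac{2|\gamma_x|}{F}\max_y|m_y|-|a_x|-\sqrt\eta.$$

A unit vector orthogonal to $|\gamma_x\rangle$ has vacuum weight at most $|\gamma_x|^2$. By Eq. (7), $T_x-a_x\ge g_x+\sqrt\eta$ on such vectors. Decomposing any unit vector along $|\gamma_x\rangle$ and its complement, we get

$$\langle\phi|(T_x-a_x)|\phi\rangle\ge(g_x+\sqrt\eta)\|\phi_\perp\|^2-2b_x\|\phi_\perp\|\ge g_x\|\phi_\perp\|^2-b_x^2/\sqrt\eta.$$

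Hence, whenever all $g_x$ are positive,

$$f_x=\frac{h_x-a_x+b_x^2/\sqrt\eta}{g_x} \tag{8}$$

is a witness.

We next show that it is tight at high loss. Take $K\ge3\log_2(1/\eta)$ and $\nu\le\eta$, and let $\eta\to0$. Constants in $O(\cdot)$ depend only on the constellation and the converter.

The phase average makes $\langle j|\mathcal N|k\rangle$ vanish unless $j\equiv k \pmod K$. Likewise $\langle j|\mathcal B|k\rangle$ vanishes unless $j\equiv k-1 \pmod K$. For $|o(z)|\le1$ and $k\in\{0,1\}$,

$$\Big|\langle j|\sum_zo(z)\Lambda_z|k\rangle\Big|\le\frac{((j+k)/2)!}{\sqrt{j!\,k!}}\le(j+2)2^{-j/2}.$$

The last step uses $\binom{j}{j/2}\ge2^j/(j+1)$. The unwanted matrix elements in these two columns thus have total norm $O(K2^{-K/2})=O(\eta)$. Up to $O(\eta)$ in norm,

$$\mathcal N|0\rangle=0,\qquad\mathcal N|1\rangle=|1\rangle,\qquad\mathcal B|0\rangle=0,\qquad\mathcal B^\dagger|0\rangle=|1\rangle.$$

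Since $|\gamma_x\rangle=|0\rangle+\gamma_x|1\rangle+O(\eta)$, the first-order terms of $T_x|\gamma_x\rangle$ cancel. Therefore $|a_x|\le b_x=O(\eta)$, $g_x\to1$, and $f_x$ is uniformly bounded.

Up to $O(\nu^2)$ in trace norm, the honest state is a mixture of $\pi_x$, with weight $1-\nu$, and a displaced single photon, with weight $\nu$. On the latter, $T_x$ has mean $1+O(\sqrt\eta)$. We conclude that on the honest channel

$$\mathbb Ef_X(Z)=\nu\,(1+o(1))+O(\eta^{3/2}). \tag{9}$$

## VII. Non-asymptotic regime

Fix a witness and a value of $\nu_*$. Define the score

$$S(x,z)=-\ln\overline W(y|\theta)-\mu f_x(z),$$

and let $\Delta=\max S-\min S$. Equation (5) implies

$$H(Y|\Theta E)\ge\mathbb ES-\chi-\lambda. \tag{10}$$

As in Refs. [5, 16], the test is performed after error correction, so that all $n$ pulses contribute to the key.

1. Alice sends $n$ independent pulses. Bob measures them and then announces $\theta^n$.
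2. Bob sends a syndrome of $y^n$ and a two-universal verification tag of $\lceil\log_2(1/\epsilon_c)\rceil$ bits. The total length of these messages is $\mathrm{leak}$ nats.
3. Alice decodes $\hat y^n$. She aborts if the tag does not match, or if $\sum_iS(x_i,\theta_i,\hat y_i)<nS_0$ for a preset value $S_0$.
4. Both parties apply a strongly two-universal hash with $\ell$ output bits.

### A. Tools

For $0<t\le1/2$ and a positive operator $\rho_{YR}$, put

$$\mathcal G(\rho)=\inf_{\sigma_R}\big\|\sigma_R^{-t/2}\rho\,\sigma_R^{-t/2}\big\|_{1/(1-t)},$$

where the infimum is over states and the norm is the Schatten norm. This functional is homogeneous and monotone in $\rho$. On states, $\mathcal G=e^{-tH_t(Y|R)}$, where $H_t$ denotes the optimised sandwiched Rényi entropy of order $1/(1-t)$. We use three published results for finite-dimensional systems.

- **Hashing** [17, Theorem 8]. The hashed key is within trace distance $2^{t\ell}e^{-tH_t(Y|R)}$ of a uniform key independent of $R$ and the seed.
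- **Additivity** [13]. Let $\mathcal M$ be a channel from $AB$ to $YC$. The infimum of $H_t(Y^n|C^nE)$ at the output of $\mathcal M^{\otimes n}$, over inputs $\rho_{A^nB^nE}$ with marginal $\sigma_A^{\otimes n}$, is $n$ times its value for $n=1$.
- **Continuity** [18, Lemma B.9]. If $t\le1/[3\ln(1+2|\mathcal Y|)]$, then $H_t(Y|R)\ge H(Y|R)-3t\ln^2(1+2|\mathcal Y|)$. This is a weakened form of that lemma, written in nats.

### B. Key length

In the entanglement-based picture Alice prepares $\sum_x\sqrt{\mathcal P_x}|x\rangle_A|\alpha_x\rangle$ for each pulse. A general attack gives a pure state on $A^nB^nE$ with a fixed marginal $\sigma_A^{\otimes n}$. Every single-pulse pure state with marginal $\sigma_A$ arises from an attack of the form used in Section V.

We first reduce to finite dimensions. Let Eve end her attack by projecting each $B_i$ onto at most $k$ photons, substituting the vacuum if this fails. The modified attack has a finite-dimensional purifying system, which we give to her. As $k\to\infty$, the state of $A^nB^n$ and her original system converges in trace norm. A security bound independent of $k$ therefore holds for every attack.

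Let $\Omega$ be the event that $\hat y^n=y^n$ and the score test is passed. Acceptance outside $\Omega$ has probability at most $\epsilon_c$.

Let $\Phi$ be the completely positive map that measures $x$ and $z$, multiplies that branch by $e^{tS(x,z)}$, and discards $x$. The unnormalised state of $Y^n\Theta^nE$ on $\Omega$ satisfies

$$\rho_{\wedge\Omega}\le e^{-tnS_0}\,\Phi^{\otimes n}(\rho). \tag{11}$$

Additivity extends to $\Phi$ in the form

$$\mathcal G(\Phi^{\otimes n}\rho)\le\big[\sup_{\rho_1}\mathcal G(\Phi\rho_1)\big]^n, \tag{12}$$

where $\rho_1$ ranges over single-pulse states with marginal $\sigma_A$. To see this, we use an auxiliary register, as in the weighted-entropy method [13].

Consider the channel that measures $x$ and $z$, publishes $\theta$, and keeps $y$ with probability $e^{t(S-\max S)}$. Otherwise it raises a public flag and replaces $y$ by a uniform symbol from $k'$ letters. The functional $\mathcal G$ is additive over the values of a public classical register. The single-pulse value is therefore at most $e^{-t\max S}\mathcal G(\Phi\rho_1)+k'^{-t}$. The $n$-pulse value is at least that of the branch with no flags, which is $e^{-tn\max S}\mathcal G(\Phi^{\otimes n}\rho)$. Applying additivity and letting $k'\to\infty$ gives Eq. (12).

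It remains to bound one pulse, whose input we may take to be pure. Write $\Phi\rho_1=\mathbb E[e^{tS}]\,\rho'$, with $\rho'$ normalised. Hoeffding's lemma gives

$$\mathbb E e^{tS}\le\exp(t\,\mathbb ES+t^2\Delta^2/8).$$

The state $\rho'$ dominates $e^{-t\Delta}$ times the unweighted output. The conditional entropy of $Y$ is concave and lies in $[0,\ln|\mathcal Y|]$. Hence

$$H(Y|\Theta E)_{\rho'}\ge H(Y|\Theta E)-t\Delta\ln|\mathcal Y|.$$

Combining these bounds with continuity and Eq. (10), we obtain

$$\mathcal G(\Phi\rho_1)\le e^{t(\chi+\lambda)+t^2V},\qquad V=\frac{\Delta^2}8+\Delta\ln|\mathcal Y|+3\ln^2(1+2|\mathcal Y|).$$

Bob's messages lower $H_t$ by at most $\mathrm{leak}$. By the hashing bound and Eqs. (11) and (12), the event $\Omega$ contributes at most

$$\exp\big\{t\,[\ell\ln2+\mathrm{leak}-n(S_0-\chi-\lambda)]+nVt^2\big\}$$

to the distance from an ideal key. Choose $t=\sqrt{\ln(1/\epsilon_s)/(nV)}$. This value is allowed when $n\ge3\ln(1/\epsilon_s)$.

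**Result 2.** *For $n\ge3\ln(1/\epsilon_s)$, the protocol is composably $(\epsilon_s+\epsilon_c)$-secure against general attacks if*

$$\ell\ln2\le n(S_0-\chi-\lambda)-\mathrm{leak}-2\sqrt{nV\ln(1/\epsilon_s)}. \tag{13}$$

On the honest channel, Hoeffding's inequality allows $S_0=\mathbb ES-O(\Delta/\sqrt n)$ at any fixed abort probability. Slepian–Wolf coding allows $\mathrm{leak}=nH(Y|X\Theta)+O(\sqrt n)$. Since $\mathbb E[-\ln\overline W(Y|\Theta)]\ge H(Y|\Theta)$, the asymptotic rate obeys

$$r\ge I(X;Z)-\chi-\lambda-\mu\,\mathbb Ef_X(Z). \tag{14}$$

## VIII. Secret key rates at high loss

Let $\bar\rho=\sum_x\mathcal P_x|\alpha_x\rangle\langle\alpha_x|$ have nonzero eigenvalues $\lambda_k$ and eigenvectors $|\phi_k\rangle$. Put $\delta=\sum_x\mathcal P_x\alpha_x|\alpha_x\rangle\langle\alpha_x|$ and

$$J=\sum_{k,l}|\langle\phi_k|\delta|\phi_l\rangle|^2\,\frac{\ln\lambda_k-\ln\lambda_l}{\lambda_k-\lambda_l},\qquad c=N-J. \tag{15}$$

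The fraction is read as $1/\lambda_k$ when the eigenvalues coincide.

Take $\nu=\zeta\eta/\ln(1/\eta)$ with $\zeta\ge0$ fixed, and $K\ge3\log_2(1/\eta)$. Appendix C shows that $c>0$, that $w$ is bounded away from zero, and that

$$I(X;Z)=FN\eta+o(\eta),\quad\chi=FJ\eta+o(\eta),\quad L=O(\sqrt\eta),\quad\Gamma\to F_*. \tag{16}$$

Choose $\nu_*=\eta/\ln(1/\eta)$. Then $\lambda=o(\eta)$ and $\mu=(F_*+o(1))\ln(1/\eta)$. By Eq. (9), $\mu\,\mathbb Ef=F_*\zeta\eta+o(\eta)$. Substituting in Eq. (14) gives the rate announced in Section II. Because $\Delta=O(\ln(1/\eta))$, the finite-size terms are $o(\eta)$ per pulse once $n\gg\eta^{-2}\ln^2(1/\eta)$.

For the converse, let $\nu=0$ and let Eve keep the lost light $|\sqrt{1-\eta}\,\alpha_x\rangle$. With arbitrary two-way public discussion, the key rate is at most $I(X;Z|E)$ [19]. Here $Z$ and $E$ are independent given $X$, so

$$I(X;Z|E)=I(X;Z)-I(Z;E)=F(N-J)\eta+o(\eta).$$

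The last step is the expansion of Appendix C, whose coefficients are continuous in the signal states. Appendix D treats $\nu>0$.

**Result 3.** *Fix a constellation, an admissible converter, $\zeta\ge0$, and the security and abort parameters. Let $\eta\to0$, with $\nu=\zeta\eta/\ln(1/\eta)$ and $K\ge3\log_2(1/\eta)$.*

*(a) The protocol of Section VII achieves, against general attacks, the rate*

$$r\ge(Fc-F_*\zeta)\,\eta-o(\eta).$$

*Any block length with $n\eta^2/\ln^2(1/\eta)\to\infty$ suffices.*

*(b) For $\zeta=0$, no public discussion extracts more than $Fc\,\eta+o(\eta)$ from the same source and receiver.*

*(c) For every $\zeta$, there is an attack that reproduces the channel and limits the reverse-reconciliation Devetak–Winter rate [20] to $F(c-\zeta)\eta+o(\eta)$. With ideal heterodyne detection the same attack limits it to $(c-\zeta)\eta+o(\eta)$.*

Results 1 and 3 classify the Cartesian converters. With a random phase, such a converter gives a key at arbitrarily high loss if and only if one of its thresholds is nonzero. With a fixed phase, none does.

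## IX. QPSK with one bit per quadrature

Let each quadrature be compared with a single threshold $\tau\ne0$. Write $\varphi$ and $\Psi$ for the standard normal density and distribution function. Then

$$F=\frac{\varphi(\tau)^2}{\Psi(\tau)[1-\Psi(\tau)]}\ \longrightarrow\ \frac2\pi\qquad(\tau\to0).$$

We show that $F_*=F$ whenever $F\ge1/2$, which covers all small offsets.

Let $u$ be the comparator output, normalised to zero mean and unit variance in the vacuum. Let $u_j$ be its coefficients in the orthonormal Hermite basis, so that $u_1^2=F$ and $\sum_ju_j^2=1$. The functions $1$, $u(q)$, $u(p)$ and $u(q)u(p)$ form an orthonormal basis for the functions of $y$. Averaging $(q+ip)^j$ over $p$ gives the $j$th Hermite polynomial in $q$. Hence, for $j\ge1$,

$$F_j=2^{1-j}u_j^2+|e_j|^2,\qquad e_j=\mathbb E\big[u(q)u(p)\,\beta^j/\sqrt{j!}\big].$$

Direct calculation gives $e_1=0$ and $|e_2|^2=F^2/2$. The functions $\beta^j/\sqrt{j!}$ and their conjugates, for $j\ge1$, are orthonormal. Bessel's inequality then gives $2\sum_j|e_j|^2\le1$. It follows that

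$$F_2\le\frac{1-F+F^2}2,\qquad F_j\le\frac{1-F}4+\frac{1-F^2}2\quad(j\ge3).$$

Both bounds are at most $F$ when $1/2\le F\le1$.

Parts (a) and (c) of Result 3 now coincide. For $\zeta<c$, the one-bit receiver achieves

$$r=F(c-\zeta)\,\eta+o(\eta). \tag{17}$$

To leading order, this is at least $F$ times the Devetak–Winter rate of ideal heterodyne detection. The noise threshold is the same, namely $\xi\ln(1/\eta)<2c$.

The limit $\eta\to0$ must be taken before $\tau\to0$. At $\tau=0$ the cells are quadrants, and by Result 1 there is no key.

For QPSK, $\alpha_x=\alpha i^x$ and $\mathcal P_x=1/4$. The eigenvalues are $\lambda_k=e^{-|\alpha|^2}\sum_j|\alpha|^{2(4j+k)}/(4j+k)!$, with $k$ taken modulo 4. The only nonzero elements of $\delta$ satisfy $|\langle\phi_{k-1}|\delta|\phi_k\rangle|^2=|\alpha|^2\lambda_{k-1}\lambda_k$. Thus

$$c=|\alpha|^2\Big[1-\sum_{k=0}^3\lambda_k\lambda_{k-1}\frac{\ln\lambda_k-\ln\lambda_{k-1}}{\lambda_k-\lambda_{k-1}}\Big].$$

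At the amplitude $|\alpha|=0.5$ used in Ref. [5], this formula gives $c\approx0.141$. For small offsets the one-bit rate on the pure-loss channel then approaches $0.090\,\eta$ nats per pulse.

## X. Conclusions

The reach of a digitised heterodyne receiver depends on how its phase is chosen. With a fixed phase, every Cartesian converter fails at some finite loss. With a secret random phase, one bit per quadrature gives composable security against general attacks at arbitrarily high loss. On the pure-loss channel, digitisation then costs exactly the classical factor $F$.

The analysis has several limitations:

- The quantity $\chi$ gives Eve the whole signal, and the constants are not optimised. For fine converters at moderate loss, we expect the numerical methods of Refs. [8, 9] to give higher rates.
- The $o(\eta)$ terms decay slowly, so practical estimates should use Eq. (13).
- Result 3 assumes efficient reconciliation and exactly known thresholds.
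- The tolerable excess noise falls as $1/\ln(1/\eta)$, as it does for the ideal receiver with the same post-processing.

It remains open how $\eta_0$ in Result 1 depends on the converter, and whether fewer than logarithmically many phases suffice for one-bit detection.

## Appendix A: Cartesian step functions

Let $h$ be constant on the cells of a Cartesian converter, and suppose that $\sum_yh(y)\Lambda_y|0\rangle=0$. Taking Fock components gives $\mathbb E[h\beta^j]=0$ for all $j\ge0$, in the vacuum distribution. Hence $\mathbb E[h\,e^{s(q+ip)}]=0$ for all complex $s$.

Expand $h=\sum_{a,b}h_{ab}\mathbf 1[q<a]\mathbf 1[p<b]$, where $a$ and $b$ run over the thresholds and $+\infty$. Gaussian integration gives

$$\sum_{a,b}h_{ab}\,\Psi(a-s)\,\Psi(b-is)=0. \tag{A1}$$

Here $\Psi$ is continued to an entire function, and a factor with an infinite threshold equals 1.

We use $\Psi(-s)\sim\varphi(s)/s$ for $|\arg s|\le\pi/2$. On a ray $s=Re^{i\vartheta}$ with $-\pi/4<\vartheta<0$, and for finite $a$ and $b$,

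$$|\Psi(a-s)|\asymp R^{-1}e^{-\frac12R^2\cos2\vartheta+aR\cos\vartheta},$$

$$|\Psi(b-is)|\asymp R^{-1}e^{\frac12R^2\cos2\vartheta-bR\sin\vartheta}.$$

Their product has order $R^{-2}e^{R(a\cos\vartheta-b\sin\vartheta)}$.

Choose $\vartheta$ so that the finitely many numbers $a\cos\vartheta-b\sin\vartheta$ are distinct. The ratio of the moduli of any two functions in Eq. (A1) then tends to $0$ or $\infty$. The dominant term with a nonzero coefficient cannot be cancelled, so all $h_{ab}$ vanish.

## Appendix B: Proof of Eq. (4)

Drop the label $x$, write $W_z=W(z)$, and restrict $E$ to the support of $\rho_E$. In this appendix $\rho=\rho_{ZE}$ and $\sigma=W\otimes\rho_E$. We use the representation [21]

$$D(\rho\|\sigma)=\int_0^\infty\frac{Q_s\,ds}{(1+s)^2},\qquad Q_s=\sup_O\frac{|\mathrm{Tr}\,O(\rho-\sigma)|^2}{\mathrm{Tr}\,\sigma O^\dagger O+s\,\mathrm{Tr}\,\rho\,OO^\dagger}. \tag{B1}$$

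To verify it, use the eigenvalues $r_i,s_j$ and eigenvectors $|i\rangle,|j\rangle$ of $\rho$ and $\sigma$. Then $Q_s=\sum_{i,j}|\langle i|j\rangle|^2(r_i-s_j)^2/(s_j+sr_i)$. Each term integrates to $|\langle i|j\rangle|^2[r_i\ln(r_i/s_j)-r_i+s_j]$.

It suffices to take $O=\bigoplus_zO_z$, with $O_z$ acting on $E$. The denominator is $A^2+sB^2$, where

$$A^2=\sum_zW_z\|O_z\psi\|^2,\qquad B^2=\sum_z\|\sqrt{\Lambda_z}\,O_z^\dagger\psi\|^2.$$

The numerator is $|\Xi|^2$, where $\Xi=\sum_z\langle\psi|(\Lambda_z-W_z)O_z|\psi\rangle$. We derive three bounds, each by the Cauchy–Schwarz inequality.

*First bound.* Since $\Lambda_z^2\le\Lambda_z/K$, we have $\sum_z(\Lambda_z-W_z)^2/W_z\le1/w$. Therefore

$$Q_s\le1/w. \tag{B2}$$

*Second bound.* Let $\psi_0=\pi\psi$ and $\psi_1=\psi-\psi_0$, so that $\|\psi_1\|^2=\kappa$. Put $A_i^2=\sum_zW_z\|O_z\psi_i\|^2$, so that $A_0^2+A_1^2=A^2$. Using $\pi\Lambda_z\pi=W_z\pi$,

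$$\Xi=\sum_z\langle\psi_1|\Lambda_zO_z|\psi_0\rangle+\sum_z\langle\psi|\Lambda_zO_z|\psi_1\rangle-\sum_zW_z\langle\psi_1|O_z|\psi_1\rangle. \tag{B3}$$

Define $N_z=\Lambda_z\pi\Lambda_z/W_z$. The operator $\sqrt{\Lambda_z}\,\pi\sqrt{\Lambda_z}/W_z$ is a projector, so $0\le N_z\le\Lambda_z$. The first sum in Eq. (B3) has modulus at most

$$A_0\Big(\sum_z\langle\psi_1|N_z|\psi_1\rangle\Big)^{1/2}\le A_0\sqrt\kappa.$$

The other two are bounded by $B\sqrt\kappa$ and $A_1\sqrt\kappa$. Hence

$$Q_s\le\kappa\,(2+1/s). \tag{B4}$$

*Third bound.* Write $\Lambda_z=N_z+R_z$, where $R_z\ge0$ and $\pi R_z=0$. The last two sums in Eq. (B3) become

$$\sum_z\langle\psi|N_zO_z|\psi_1\rangle+\sum_z\langle\psi_1|(R_z-W_z)O_z|\psi_1\rangle.$$

The first of these is bounded by $B\sqrt{\Gamma\kappa}$, by the definition of $\Gamma$. The second is bounded by $A_1\sqrt{\kappa(1+1/w)}$, because $\sum_z(R_z-W_z)^2/W_z\le1+1/w$. Hence

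$$Q_s\le\kappa\,(2+1/w+\Gamma/s). \tag{B5}$$

In Eq. (B1), use (B2) for $s<w\nu_*$, (B5) for $w\nu_*\le s\le w$, and (B4) for $s>w$. The result is at most

$$\nu_*+\kappa\,[\,2+1+\Gamma\ln(1/\nu_*)+\ln(1+1/w)\,],$$

which is Eq. (4).

## Appendix C: High-loss expansions

Expanding the Gaussian density in Eq. (1) gives, uniformly in $\theta$,

$$KW_x(z)=w_y\big[1+2\sqrt\eta\,\mathrm{Re}(\bar\alpha_xe^{i\theta}m_y)+O(\eta)\big].$$

The same expansion holds with thermal noise $\nu\le\eta$. It follows that $L=O(\sqrt\eta)$ and $w\to\min_yw_y>0$.

Because the amplitudes have zero mean, the posterior of $x$ given $z$ is $\mathcal P_x[1+\varepsilon_x(z)]$, with

$$\varepsilon_x(z)=2\sqrt\eta\,\mathrm{Re}(\bar\alpha_xe^{i\theta}m_y)+O(\eta).$$

For $K\ge3$ the average of $e^{2i\theta}$ is zero. Thus

$$I(X;Z)=\tfrac12\mathbb E\,\varepsilon^2+O(\eta^{3/2})=FN\eta+O(\eta^{3/2}).$$

Similarly, $\chi$ is the average over $z$ of $D(\bar\rho+\delta_z\|\bar\rho)$, where

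$$\delta_z=\sqrt\eta\,(\bar m_ye^{-i\theta}\delta+\mathrm{h.c.})+O(\eta).$$

The state $\bar\rho$ is invertible on the span of the signals, and $\delta_z$ is traceless. Taylor expansion gives

$$D(\bar\rho+\delta_z\|\bar\rho)=\frac12\sum_{k,l}|\langle\phi_k|\delta_z|\phi_l\rangle|^2\,\frac{\ln\lambda_k-\ln\lambda_l}{\lambda_k-\lambda_l}+O(\eta^{3/2}).$$

Averaging over $z$ yields $\chi=FJ\eta+O(\eta^{3/2})$.

For $\Gamma$, replacing $\pi_x$ by the vacuum changes the defining operator by $O(\sqrt\eta)$, uniformly in $K$. The sum over $z$ is then the $K$-phase average of the finite-rank operator $\sum_y\Lambda_{y|0}|0\rangle\langle0|\Lambda_{y|0}/w_y$. As $K\to\infty$, this average converges in norm to the diagonal part, whose entries are the $F_j$. Hence $\Gamma\to F_*$.

To see that $c>0$, let $C$ be the positive square root of the Gram matrix $\sqrt{\mathcal P_x\mathcal P_{x'}}\langle\alpha_x|\alpha_{x'}\rangle$. The logarithmic mean is at least the geometric mean, so

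$$J\le\mathrm{Tr}\,\delta^\dagger\bar\rho^{-1/2}\delta\bar\rho^{-1/2}=\sum_{x,x'}\bar\alpha_x\alpha_{x'}|C_{xx'}|^2.$$

Since $\sum_{x'}|C_{xx'}|^2=\mathcal P_x$, we obtain

$$c\ge\frac12\sum_{x,x'}|\alpha_x-\alpha_{x'}|^2|C_{xx'}|^2.$$

This is positive because $C$ is not diagonal.

## Appendix D: An attack on the noisy channel

Eve realises the channel as a pure loss of transmissivity $\eta/(1+\nu)$, followed by a quantum-limited amplifier of gain $1+\nu$. She keeps the lost light $E_1$ and the idler $E_2$. Her information is

$$I(Z;E_1E_2)=I(Z;E_1)+H(E_2|E_1)-H(E_2|ZE_1).$$

By Appendix C, $I(Z;E_1)=FJ\eta+o(\eta)$.

Let $g(s)=(s+1)\ln(s+1)-s\ln s$ be the entropy of a thermal state with $s$ photons. The system $E_1$ can be prepared from $X$, so

$$H(E_2|E_1)\ge H(E_2|X)=g(\nu).$$

Given the ideal heterodyne outcome $\beta$, the idler is in the coherent state of amplitude $\sqrt{\nu/(1+\nu)}\,\bar\beta$. Displace it by the corresponding estimate computed from $z$. Thermal states maximise the entropy at fixed photon number, so

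$$H(E_2|ZE_1)\le H(E_2|Z)\le g\big(\nu\,\mathbb E|\beta-e^{i\Theta}m_Y|^2\big)=g\big(\nu\,[1-F+o(1)]\big).$$

The difference between these two values of $g$ is $(F+o(1))\,\nu\ln(1/\nu)=F\zeta\eta+o(\eta)$. Therefore

$$I(X;Z)-I(Z;E_1E_2)\le F(c-\zeta)\eta+o(\eta).$$

For ideal detection, $I(X;\beta)\le\ln(1+N\eta)\le N\eta$. Also $I(\beta;E_1E_2)\ge I(Z;E_1E_2)$ for every converter, and fine converters have $F$ arbitrarily close to 1. The ideal Devetak–Winter rate is thus at most $(c-\zeta)\eta+o(\eta)$.

## References

[1] C. H. Bennett and G. Brassard, Proc. IEEE Int. Conf. on Computers, Systems and Signal Processing, 175 (1984).

[2] F. Grosshans and P. Grangier, Phys. Rev. Lett. **88**, 057902 (2002); C. Weedbrook *et al.*, Phys. Rev. Lett. **93**, 170504 (2004).

[3] S. Ghorai, P. Grangier, E. Diamanti and A. Leverrier, Phys. Rev. X **9**, 021059 (2019); J. Lin, T. Upadhyaya and N. Lütkenhaus, Phys. Rev. X **9**, 041064 (2019); A. Denys, P. Brown and A. Leverrier, Quantum **5**, 540 (2021).

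[4] H. Qin, R. Kumar and R. Alléaume, arXiv:1511.01007.

[5] C. Lupo and Y. Ouyang, PRX Quantum **3**, 010341 (2022); arXiv:2108.00428.

[6] F. Kanitschar, I. George, J. Lin, T. Upadhyaya and N. Lütkenhaus, PRX Quantum **4**, 040306 (2023).

[7] S. Bäuml, C. Pascual-García, V. Wright, O. Fawzi and A. Acín, arXiv:2303.09255.

[8] M. Navarro, M. Araújo, A. Acín and C. Pascual-García, arXiv:2606.20346.

[9] L. Kamin, I. George, J. Burniston and F. Kanitschar, arXiv:2609.16105.

[10] T. Matsuura, K. Maeda, T. Sasaki and M. Koashi, Nat. Commun. **12**, 252 (2021); S. Yamano *et al.*, arXiv:2208.11983.

[11] M. Munroe, D. Boggavarapu, M. E. Anderson and M. G. Raymer, Phys. Rev. A **52**, R924 (1995); I. W. Primaatmaja *et al.*, arXiv:2109.00492.

[12] A. J. Viterbi and J. K. Omura, *Principles of Digital Communication and Coding* (McGraw-Hill, 1979).

[13] A. Arqand and E. Y.-Z. Tan, arXiv:2502.02563; O. Fawzi, J. Kochanowski, C. Rouzé and T. Van Himbeeck, arXiv:2502.01611. Both build on work of T. Van Himbeeck and P. Brown.

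[14] M. Curty, M. Lewenstein and N. Lütkenhaus, Phys. Rev. Lett. **92**, 217903 (2004).

[15] A. Chefles, Phys. Lett. A **239**, 339 (1998).

[16] A. Leverrier, Phys. Rev. Lett. **114**, 070501 (2015).

[17] F. Dupuis, arXiv:2105.05342.

[18] F. Dupuis, O. Fawzi and R. Renner, Commun. Math. Phys. **379**, 867 (2020).

[19] M. Christandl, A. Ekert, M. Horodecki, P. Horodecki, J. Oppenheim and R. Renner, *Unifying classical and quantum key distillation*, Proc. TCC 2007, 456.

[20] I. Devetak and A. Winter, Proc. R. Soc. A **461**, 207 (2005).

[21] A. Lesniewski and M. B. Ruskai, J. Math. Phys. **40**, 5702 (1999).
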